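\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\title{\bf Real Elliptic Surfaces \\ over Curves of Any Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all possible Betti numbers of real Jacobian elliptic surfaces over base curves of any genus $g$. If $\chi(\OO)=k\geq 1$ then the sharp bounds are $b_0\leq 5k+2g$ and $b_1\leq 10k+4g$. For the least Euler characteristic, in the least genus where it occurs, the homeomorphism types are classified by the face degrees of trivalent graphs.
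\end{abstract}

\section{Introduction}

A real curve of genus $g$ can have any number of ovals between $0$ and $g+1$. The corresponding problem for surfaces asks which pairs of Betti numbers $(b_0,b_1)$ occur for the real locus, once the complex invariants are fixed. The answer is known for ruled surfaces and in Kodaira dimension zero; see \cite{DK,Sil}. Next in the classification come the elliptic surfaces.

We consider smooth projective surfaces $X$ with a relatively minimal elliptic fibration $X\to B$ and a section, all defined over $\RR$. We say that $X$ has {\em type} $(g,k)$ if the curve $B$ has genus $g$ and $\chi(\OO_X)=k$. We assume throughout that $k\geq1$, so there are singular fibers, and that $X(\RR)$ is not empty. Betti numbers are taken with coefficients in $\ZZ/2$. The complex surface has Euler characteristic $12k$, signature $-8k$, total Betti number $12k+8g$ and Hodge number $h^{1,1}=10k+2g$. Our general reference for elliptic surfaces is \cite{Mir}.

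The regular case $g=0$ is well understood. Kharlamov proved that $b_0\leq 5k$ and $b_1\leq 10k$; a proof is published in \cite{AM}. The second inequality is the Ragsdale--Viro bound $b_1\leq h^{1,1}$, and Mangolte \cite{Man} showed that it is attained. Bihan and Mangolte \cite{BM} then found all topological types for $g=0$, using the dessins introduced by Orevkov \cite{Ore}. Less is known for irregular surfaces. Degtyarev, Itenberg and Kharlamov \cite{DIK} developed dessins over an arbitrary base, and they classified the surfaces that are maximal or one step away from maximal in the sense of Smith theory. Base genus one has also been studied by Akriche and Moulahi, in work we were not able to consult. To our knowledge, neither the range of $(b_0,b_1)$ nor the largest values of $b_0$ and $b_1$ were known for general $(g,k)$. This article determines them.

Two examples show what is new in positive genus. Both come from planar graphs.

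\begin{example}[$g=2$, $k=1$]
The theta graph divides the sphere into three faces of degree two. It yields a surface whose real locus has three components, each of Euler characteristic $-4$. Here $b_1=18$ while $h^{1,1}=14$, so the Ragsdale--Viro bound fails.
\end{example}

\begin{example}[$g=3$, $k=2$]\label{ex:tetra}
The edge graph of the tetrahedron yields a surface whose real locus consists of four orientable surfaces of genus four. Another real structure on the same surface has twelve spheres and four tori, so $(b_0,b_1)=(16,8)$. The next pair $(17,10)$ is compatible with the inequalities of Smith--Thom and Comessatti and with the classical congruences. We shall see that it does not occur.
\end{example}

The Euler characteristics of $X(\RR)$ and $X(\CC)$ agree modulo $2$, so $b_1$ is even. Here is our main result.

\begin{theorem}\label{thm:main}
Fix $g\geq0$ and $k\geq1$. A real elliptic surface of type $(g,k)$ with $b_0=p$ and $b_1=2q$ exists if and only if the following three conditions hold:
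\begin{enumerate}
\item[\rm (a)] $1\leq p\leq 5k+2g\,$ and $\,1\leq q\leq 5k+2g$.
\item[\rm (b)] $|p-q|\leq \min(6k,\,5k+g-1)$.
\item[\rm (c)] $p+q\leq 6k+4g$. If $\,p+q=6k+4g\,$ then $p-q\equiv 4k \pmod 8$. If $\,p+q=6k+4g-1\,$ then $p-q\equiv 4k\pm1 \pmod 8$.
\end{enumerate}
In particular, the bounds $b_0\leq 5k+2g$ and $b_1\leq 10k+4g$ are attained for all $g$ and $k$.
\end{theorem}

Let us comment on these conditions. Condition (c) consists of the Smith--Thom inequality and the congruences of Rokhlin and Gudkov--Krakhnov--Kharlamov. Condition (b) combines a count of singular fibers with Comessatti's inequality. That inequality is thus sharp precisely for $g\leq k+1$. Condition (a) extends Kharlamov's inequality, and by Example~\ref{ex:tetra} it does not follow from the others. For $g=0$ the theorem is due to \cite{BM}. Our proof covers this case as well.

One might hope for a similar description of the homeomorphism types. Our second result shows that graph theory enters here. By (b), the Euler characteristic of $X(\RR)$ is at least $-12k$, and this value requires $g\geq k+1$. A {\em trivalent map} is a connected trivalent graph, with loops and multiple edges allowed, embedded in a closed surface so that all faces are disks.

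\begin{theorem}\label{thm:graphs}
Let $N$ be a closed surface with components $N_1,\ldots,N_r$ and with $\chi(N)=-12k$. Then $N$ is the real locus of an elliptic surface of type $(k+1,k)$ if and only if the numbers $-\chi(N_i)/2$ are the face degrees of a trivalent map with $2k$ vertices, and the number of non-orientable $N_i$ is congruent to $k$ modulo $2$. The base curve has the maximal number of ovals if and only if the map is planar.
\end{theorem}

Here is an outline. In Section~\ref{sec2} we read off the topology from the base curve, and we prove (a) and (b) when all singular fibers are nodal. Section~\ref{sec3} translates elliptic surfaces into branched covers of the line. This lets us treat arbitrary singular fibers, and it gives a surgery for building new surfaces. In Section~\ref{sec4} we apply the surgery to trivalent maps and prove Theorem~\ref{thm:graphs}. The proof of Theorem~\ref{thm:main} is finished in Section~\ref{sec5}.

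\section{Nodes and Arcs on the Base Curve}\label{sec2}

A surface $X$ of type $(g,k)$ is the minimal resolution of its Weierstrass model
\begin{equation}\label{eq:weier}
y^2\,=\,x^3+ux+v,\qquad u\in H^0(B,L^4),\quad v\in H^0(B,L^6).
\end{equation}
Here $L$ is a real line bundle of degree $k$, and $u,v$ are real sections. We set
\[
\Delta=4u^3+27v^2\qquad\hbox{and}\qquad J=\frac{4u^3}{\Delta}=1-\frac{27v^2}{\Delta}.
\]
Since $u,v,\Delta$ are sections of even powers of $L$, they have well-defined signs on $B(\RR)$. In this section we assume that $X$ is {\em nodal}, meaning that the $12k$ zeros of $\Delta$ are simple. Then $u$ and $v$ have no common zero, and $J$ has degree $12k$.

A real fiber contains a circle that meets the section. It has a second circle when $\Delta<0$. We call a real zero of $\Delta$ a {\em node}, and we give it the sign of $v$. At a node, the cubic in (\ref{eq:weier}) equals $(x-e)^2(x+2e)$ with $v=2e^3$. So the real fiber over a positive node is a figure eight. Over a negative node it is a circle together with an isolated point.

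The nodes cut the ovals on which they lie into {\em segments}. A segment is an {\em arc} if $\Delta<0$ on it, and a {\em gap} otherwise. Every node is an end of one arc and of one gap. A segment is {\em positive} or {\em negative} if both ends have that sign, and it is {\em mixed} otherwise. We fix the notation
\[
\begin{array}{ll}
a=\hbox{number of negative arcs},\quad & r=\hbox{number of ovals of $B(\RR)$},\\
h=\hbox{number of positive arcs}, & t=\hbox{number of ovals on which $\Delta<0$ everywhere}.
\end{array}
\]

\begin{lemma}\label{lem:betti}
We have $b_0=a+r+t$ and $b_1=2(h+r+t)$. The component of $X(\RR)$ that contains the section over an oval with $h_i$ positive arcs has Euler characteristic $-2h_i$. Each negative arc gives a sphere, and the remaining $t$ components have Euler characteristic zero.
\end{lemma}

\begin{proof}
Each oval carries one component that meets the section. Over a negative arc, the second circle shrinks to a point at both ends, so it sweeps out a sphere. Over any other arc, it runs into the first circle at a positive node. Over each of the $t$ ovals with $\Delta<0$, it sweeps out a separate circle bundle. This gives $b_0$. A positive node contributes $-1$ to the Euler characteristic and a negative node contributes $+1$. The remaining claims follow.
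\end{proof}

This description is standard; see \cite{BM,DIK,Sil}. Replacing $v$ by $-v$ exchanges $a$ and $h$, and hence it exchanges $p$ and $q$. The following inequality is the source of condition (a).

\begin{proposition}\label{prop:rolle}
If $\,n$ is the number of ovals without nodes then
\begin{equation}\label{eq:rolle}
\max(a,h)+n\,\leq\,5k+g-1.
\end{equation}
\end{proposition}

\begin{proof}
The expression $\omega=2u\,dv-3v\,du$ defines a global section of $K_B\otimes L^{10}$. It satisfies
\begin{equation}\label{eq:dJ}
dJ\,=\,-108\,u^2v\,\omega/\Delta^2 .
\end{equation}
Hence $\omega$ is not identically zero, and it has $10k+2g-2$ zeros.

Let $S$ be the quotient of $\RR^2\backslash\{0\}$ by the scalings $(u,v)\mapsto(s^2u,s^3v)$ with $s>0$. This is a circle, and the pair $(u,v)$ defines a smooth map $\vartheta\colon B(\RR)\to S$. The orbit through $(u,v)$ has tangent vector $(2u,3v)$, so the critical points of $\vartheta$ are the real zeros of $\omega$. The equation $\Delta=0$ defines two points of $S$. Their preimages are the positive nodes and the negative nodes.

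On a segment that is not mixed, $\vartheta$ leaves one of these two points and returns to it without meeting the other. Hence $\omega$ has a zero on that segment. On an oval without nodes, $\vartheta$ takes values in an interval, so $\omega$ has at least two zeros there.

It remains to count segments. Let $z$ be the number of mixed arcs. There are $2a+z$ negative nodes and $2h+z$ positive nodes, and hence $2a+2h+2z$ segments. Every mixed gap has a positive end, so there are at most $2h+z$ mixed gaps. The number of segments that are not mixed is therefore at least
\[
(2a+2h+2z)-z-(2h+z)\,=\,2a.
\]
We conclude that $2a+2n\leq 10k+2g-2$. The same argument applies to $h$.
\end{proof}

\begin{corollary}\label{cor:nodal}
Conditions {\rm (a)} and {\rm (b)} hold for all nodal surfaces.
\end{corollary}

\begin{proof}
We have $t\leq n$, and $1\leq r\leq g+1$ by Harnack's inequality. Lemma~\ref{lem:betti} and (\ref{eq:rolle}) show that $p$ and $q$ lie between $1$ and $5k+g-1+r\leq 5k+2g$. Next, $|p-q|=|a-h|$. This is at most $5k+g-1$ by (\ref{eq:rolle}), and at most $6k$ because there are at most $12k$ nodes.
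\end{proof}

\section{Surgery on Real Covers}\label{sec3}

We now keep only the function $J$ and the sign of $v$. This point of view is due to Orevkov \cite{Ore}, and it was extended to curves of any genus in \cite{DIK}. We work with covers directly instead of their dessins. We use without comment that an orientation-preserving branched cover of $\PP^1(\CC)$ is holomorphic for a unique complex structure. An involution that lifts complex conjugation is then a real structure.

A {\em signed cover} of type $(g,k)$ consists of a real curve $B$ of genus $g$ with real points, a real map $J\colon B\to\PP^1$ of degree $12k$, and a locally constant function $\kappa\colon B(\RR)\backslash J^{-1}(1)\to\{\pm1\}$. We require that
\[
J^*(0)=3U,\qquad J^*(1)=2V,\qquad J^*(\infty)=D
\]
for effective divisors $U,V,D$ with $D$ reduced, and that $\kappa$ changes sign exactly at the real points of odd multiplicity in $V$. Every nodal surface gives a signed cover, with $\kappa=\sign(v)$. The nodes are the real poles of $J$. Away from finitely many points, $\Delta<0$ means $J>1$.

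\begin{lemma}\label{lem:realize}
Every signed cover comes from a nodal surface of the same type. The set of ovals on which the real line bundle $L$ is non-orientable can be any set whose cardinality is congruent to $k$ modulo $2$.
\end{lemma}

\begin{proof}
Put $E=U+V-D$. The function $\kappa\cdot\sign(J)$ changes sign exactly at the real points of odd multiplicity in $E$. Choose a smooth function on $B(\RR)$ with this sign, with simple zeros at these points and with no other zeros. The compact set $B(\RR)$ lies in a real affine chart. By polynomial approximation in the $C^1$ topology and interpolation, there is a real rational function $f_1$ with the same properties.

The divisor $\dv(f_1)+E$ has even multiplicity at all real points. So it is congruent modulo $2$ to $P+\overline P$, for some complex divisor $P$. After adding a real point to $P$ if needed, the degree of $P$ is even. The Jacobian of $B(\CC)$ is divisible, so there is $\phi\in\CC(B)$ with $\dv(\phi)\equiv P$ modulo $2$. The real function $f=f_1\phi\overline\phi$ has the sign of $f_1$, and $\dv(f)+E=2Q$ for a real divisor $Q$. We have $\deg(Q)=-k$. Now set
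\[
u=-3f^2J(J-1),\qquad v=2f^3J(J-1)^2 .
\]
Then $\Delta=-108f^6J^2(J-1)^3$, so $4u^3/\Delta=J$. Also $\sign(v)=\kappa$, and
\[
\dv(u)=4Q+U,\qquad \dv(v)=6Q+V,\qquad \dv(\Delta)=12Q+D .
\]
Hence $u$ and $v$ define a nodal surface with $L=\OO_B(-Q)$.

The bundle $L$ is non-orientable on those ovals where $Q$ has odd degree. Their number is congruent to $k$ modulo $2$. Given points $z_1,z_2$ on two different ovals, choose $\psi\in\CC(B)$ with $\dv(\psi)=z_1+z_2+2Q'$. Multiplying $f$ by $\psi\overline\psi$ adds $z_1+z_2+Q'+\overline{Q'}$ to $Q$. This changes the parity on exactly these two ovals, and the second assertion follows.
\end{proof}

Our first application removes the hypothesis on the singular fibers. The exchange of $p$ and $q$ for surfaces with non-constant $J$, which follows from the next result, is already noted in \cite{AM}.

\begin{proposition}\label{prop:reduce}
Let $X$ have type $(g,k)$ and non-constant $J$. There is a nodal surface $X'$ of type $(g,k)$ and a bijection between the components of $X(\RR)$ and $X'(\RR)$ that preserves Euler characteristics. The two base curves have the same number of ovals.
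\end{proposition}

\begin{proof}
Surround the zeros of $\Delta$ by small disjoint disks, whose union is invariant under conjugation. On each disk we perturb $u$ and $v$ by polynomials in a local parameter, so that $\Delta$ acquires simple zeros. On conjugate disks we use conjugate perturbations.

Over a real zero we must also preserve the real topology. The Weierstrass model has at most one singular point in that fiber, and it is a rational double point. If the degree of our polynomials is large enough then they form a versal deformation of it. We use the simultaneous resolution theorem of Brieskorn and Artin \cite{Art}: after a finite surjective base change with smooth source, a versal deformation of a rational double point admits a simultaneous resolution that extends the minimal one. Artin's construction represents a functor, so it is defined over $\RR$. The new base is smooth and its origin is real. Hence it has real points close to the origin at which $\Delta$ has simple zeros. We choose such a point. By Ehresmann's theorem, the real surface over the diameter of our disk does not change its diffeomorphism type.

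We may assume that, near the boundary of each disk, $J$ is an immersion that avoids $0,1,\infty$. There we interpolate between the old and the new coefficients, by a conjugation-invariant cutoff function. We obtain smooth sections $\tilde u,\tilde v$. The real solutions of (\ref{eq:weier}) for these, with the section added, form a surface diffeomorphic to $X(\RR)$. The associated map $\tilde J$ is holomorphic outside the collars, and it is an orientation-preserving immersion on the collars. So it is a branched cover. It has $12k$ simple poles, and $\kappa=\sign(\tilde v)$ makes it a signed cover. Let $X'$ be given by Lemma~\ref{lem:realize}. The proof of Lemma~\ref{lem:betti} applies both to $X'$ and to the smooth family $(\tilde u,\tilde v)$. They have the same ovals, nodes and arcs, so the assertion follows.
\end{proof}

\begin{corollary}\label{cor:necessary}
Conditions {\rm (a), (b), (c)} hold for all surfaces of type $(g,k)$.
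\end{corollary}

\begin{proof}
For any smooth real projective surface, the total Betti number of $X(\RR)$ is at most that of $X(\CC)$. If they are equal then $\chi(X(\RR))$ is congruent to the signature modulo $16$. If they differ by $2$ then it is congruent to the signature $\pm\,2$. See \cite{DK}. In our case the total Betti numbers are $2(p+q)$ and $12k+8g$, and $\chi(X(\RR))=2(p-q)$. This gives (c).

For non-constant $J$, conditions (a) and (b) follow from Proposition~\ref{prop:reduce} and Corollary~\ref{cor:nodal}. Suppose that $J$ is constant. By Kodaira's list, each singular fiber is then a simply connected union of $e-1$ topological spheres, where $e\leq10$ is its Euler characteristic. If the fiber is real then one of these spheres meets the section in a real point. So its real part is connected, and it is a tree-like union of at most $e-1$ circles. The Euler characteristic of this real part lies between $2-e\geq-\frac45e$ and $0$. The numbers $e$ sum to $12k$. Hence
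\[
0\,\leq\, q-p\,\leq\,\lfloor 24k/5\rfloor\,\leq\,5k-1 .
\]
This proves (b). Over an oval that carries a singular fiber, $X(\RR)$ is connected. Over any other oval it has at most two components. If some singular fiber is real then $p\leq 2g+1$, and so $q\leq 5k+2g$. Otherwise $p=q\leq 2g+2$. In both cases (a) holds.
\end{proof}

We next describe our surgery. It identifies two points of the base and smoothes the resulting double point. Gluing operations of this kind for dessins appear in \cite{DIK}. For the moment, let $J\colon B\to\PP^1$ be any real branched cover, where $B$ may be disconnected. Let $z\neq z'$ be points with the same value $c\in\PP^1(\RR)\backslash\{0,1\}$ and the same ramification index $e$. We assume that either they are conjugate, or they are both real and $e=1$.

Put $s=J-c$, or $s=1/J$ if $c=\infty$. Choose coordinates $\xi$ at $z$ and $\eta$ at $z'$ such that $s=\xi^e$ and $s=\eta^e$. In the conjugate case we take them to be conjugate. Fix a small $\rho>0$ and a real $\epsilon\neq0$ that is much smaller. Remove the two disks $|s|<\rho$ and glue in the annulus
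\begin{equation}\label{eq:surgery}
\bigl\{(\xi,\eta)\,:\,\xi\eta=\epsilon,\ |\xi^e+\eta^e|\leq\rho\bigr\},\qquad s=\xi^e+\eta^e .
\end{equation}
Each of its two boundary circles covers the circle $|s|=\rho$ with degree $e$, so the maps fit together. The real structure on the annulus sends $(\xi,\eta)$ to $(\bar\xi,\bar\eta)$ if $z,z'$ are real, and to $(\bar\eta,\bar\xi)$ if they are conjugate. The following facts are read off from (\ref{eq:surgery}).

\begin{lemma}\label{lem:surgery}
The surgery preserves the degree of $J$ and the ramification over $0$ and $1$. It lowers $\chi(B)$ by two, and the poles of $J$ in the annulus are simple. The real locus changes as follows.
\begin{enumerate}
\item[\rm (1)] For real points and $\epsilon>0$, the two half-branches with $s>0$ are joined, and so are the two with $s<0$. No real point of the annulus has $s=0$.
\item[\rm (2)] For real points and $\epsilon<0$, each half-branch with $s>0$ is joined to the half-branch with $s<0$ at the other point, through a simple zero of $s$.
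\item[\rm (3)] For conjugate points and $\epsilon>0$, a new oval appears, on which $s=2\epsilon^{e/2}\cos(e\theta)$.
\item[\rm (4)] For conjugate points and $\epsilon<0$, the real locus does not change.
\end{enumerate}
\end{lemma}

We call a signed cover {\em extendable} if $J$ takes a value in $(1,\infty)$ at some non-real point. There is then a whole path of such points. So the property survives surgery in small disks.

\begin{lemma}\label{lem:handles}
If an extendable signed cover of type $(g,k)$ realizes the pair $(p,q)$, then $(p+m,q+m)$ is realized in type $(g+i,k)$ whenever $0\leq m\leq 2i$.
\end{lemma}

\begin{proof}
It suffices to treat $i=1$. We perform the surgery at two conjugate unramified points with a real value $c$. We can have $c>1$ by hypothesis. We can also have $c<0$, since the zeros of $J$ have order at least three. Case (4) of Lemma~\ref{lem:surgery} gives $m=0$. Case (3) creates an oval without nodes, and we extend $\kappa$ to it by a constant. For $c<0$ this raises $r$ by one. For $c>1$ it raises both $r$ and $t$ by one. By Lemma~\ref{lem:betti}, we obtain $m=1$ and $m=2$.
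\end{proof}

\section{Elliptic Surfaces and Trivalent Graphs}\label{sec4}

Fix a trivalent map with $2k$ vertices, $3k$ edges and $F$ faces, in a closed surface $\Sigma$. We do not assume that $\Sigma$ is orientable. We have $\chi(\Sigma)=F-k$, and the face degrees sum to $6k$.

The barycentric subdivision has $12k$ triangles. It lifts to $24k$ triangles in the orientation double cover $\widetilde\Sigma$. Map each of these onto the upper or lower half of $\PP^1(\CC)$, preserving orientation, so that vertices, edge midpoints and face centers go to $0$, $1$ and $\infty$. This defines a real branched cover $J\colon\widetilde\Sigma\to\PP^1$ of degree $12k$. The real structure is the deck involution, and it has no real points. All ramification indices over $0$ are $3$, and those over $1$ are $2$. A face of degree $e$ gives two conjugate poles of order $e$.

We {\em open} a face by applying case (3) of Lemma~\ref{lem:surgery} at these two poles. The new oval has $2e$ nodes and $e$ arcs, and it does not meet $J^{-1}(1)$.

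\begin{proposition}\label{prop:open}
Suppose that at least one face is opened, and that the $i$ unopened faces all have degree one. Assign a sign to each opened face. Then there is a nodal surface of type $(k+1-i,k)$ whose ovals correspond to the opened faces. The oval of a face of degree $e$ has exactly $e$ arcs, all of the assigned sign.
\end{proposition}

\begin{proof}
The new curve $B$ is connected. Indeed, if $\widetilde\Sigma$ has two components then they are conjugate, and the first surgery joins them. All poles are now simple, and the chosen signs define $\kappa$. We have $\chi(B)=2(F-k)-2(F-i)$, so the genus is $k+1-i$. Now apply Lemma~\ref{lem:realize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We begin with orientability. The canonical bundle of $X$ is the pullback of $K_B\otimes L$, and $K_B$ is orientable on each oval. Hence the component of $X(\RR)$ that contains the section over an oval is orientable if and only if $L$ is orientable on that oval.

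Given a trivalent map, we open all faces and make them positive. By Proposition~\ref{prop:open} and Lemma~\ref{lem:betti}, we obtain a surface of type $(k+1,k)$ with one component of Euler characteristic $-2e$ for each face of degree $e$. By Lemma~\ref{lem:realize}, the non-orientable components can be chosen freely, subject to the parity condition. This proves the if direction.

Conversely, let $X$ have type $(k+1,k)$ and $\chi(X(\RR))=-12k$. The proof of Corollary~\ref{cor:necessary} shows that $J$ is not constant. We pass to the nodal surface of Proposition~\ref{prop:reduce}. All $12k$ zeros of its discriminant must be positive nodes. So there are $12k$ segments, and each contains a zero of $\omega$. But $\omega$ has only $10k+2g-2=12k$ zeros. Hence it has one simple zero on each segment and no other zeros. In particular, every oval has nodes. There is exactly one component over each oval, for the nodal surface and hence for $X$. This gives the parity condition. The $i$th oval has $2h_i$ segments, where $h_i=-\chi(N_i)/2$.

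We now recover the map by undoing the surgery. Cut $B$ along $B(\RR)$. Conjugation acts freely on the resulting bordered surface. On each boundary segment, $\vartheta$ has a single turning point and takes the same value at both ends. We fold the segment at its turning point, by identifying points with equal values of $\vartheta$. Each boundary circle collapses to a star, and its nodes become the center of that star. The result is a closed oriented surface $\widetilde\Sigma$ with a free involution. Since $J$ is a function of $\vartheta$ on $B(\RR)$, it descends to $\widetilde\Sigma$.

We claim that $J\colon\widetilde\Sigma\to\PP^1$ is a branched cover, ramified only over $0,1,\infty$, with all indices over $0$ and $1$ equal to $3$ and $2$. At points that come from $B\backslash B(\RR)$, this follows from (\ref{eq:dJ}) and $\omega\neq0$. Note that $\omega\neq0$ forces the zeros of $u$ and $v$ to be simple. Next consider two boundary points that get identified. The map $\vartheta$ runs through them in opposite directions. So, in general, their half-disk neighborhoods go to opposite sides of $\PP^1(\RR)$, and they combine to an unramified point. At a zero of $u$ or $v$, each half-disk covers the angle $3\pi$ or $2\pi$, and the index is $3$ or $2$. A turning point is a simple zero of $\omega$. It is a simple critical point of $J$, or a double zero of $u$, or a double zero of $v$. Its half-disk covers the angle $2\pi$, $6\pi$ or $4\pi$, so the index after folding is $1$, $3$ or $2$. Finally, the center of a star is surrounded by $2h_i$ half-disks, so it is a pole of order $h_i$. This proves the claim.

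Thus $J^{-1}([0,1])$ is a trivalent graph with $4k$ vertices, whose faces are disks around the poles. Its quotient by the involution is a trivalent map with $2k$ vertices and face degrees $h_1,\ldots,h_r$. It lies in a closed connected surface of Euler characteristic $r-k$. This surface is the sphere if and only if $r=k+2=g+1$.
\end{proof}

\begin{example}[$g=3$, $k=2$, continued]
For even $k$, the planar trivalent maps with $2k$ vertices are the dessins of the semistable complex elliptic surfaces over $\PP^1$ with Euler characteristic $6k$ and with $k+2$ singular fibers. For $k=2$, Beauville's list \cite{Bea} gives the face degrees
\[
(3,3,3,3),\quad(4,4,2,2),\quad(5,5,1,1),\quad(6,3,2,1),\quad(8,2,1,1),\quad(9,1,1,1).
\]
Consider surfaces of type $(3,2)$ with $(b_0,b_1)=(4,32)$ whose real locus is orientable. By Theorem~\ref{thm:graphs}, the genera of the four components are obtained from one of these six vectors by adding $1$ to each entry. For instance, the genera $(4,4,4,4)$ and $(5,5,3,3)$ occur, but $(5,4,4,3)$ does not. For type $(5,4)$, the same role is played by the $112$ configurations of six singular fibers on elliptic K3 surfaces found by Miranda and Persson \cite{MP}.
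\end{example}

\section{Constructing All Betti Numbers}\label{sec5}

We start with a supply of rational elliptic surfaces. A {\em block} is an extendable signed cover of type $(0,1)$ that has at least two mixed arcs.

\begin{lemma}\label{lem:blocks}
There are blocks with $(a,h)=(0,j)$ and $(j,0)$ for $0\leq j\leq4$, and with $(a,h)=(1,1)$.
\end{lemma}

\begin{proof}
On any arc we can write $J=1/(1-\tau^2)$, where $\tau=v/\sqrt{-4u^3/27}$ takes values in $(-1,1)$. At the ends of the arc, $\tau$ equals the sign of the node. Near a critical point, $\tau$ takes real values at non-real points. So a cover is extendable if $\tau$ has a critical point on some arc. This is automatic if there is a positive or negative arc.

First let $B$ be the conic whose real points are $(\cos\varphi,\sin\varphi)$. We set $J=1/(1-\tau^2)$ and $\kappa=\sign(\tau)$, where
\[
\tau=2\cos^3\varphi\qquad\hbox{or}\qquad \tau=4\cos\varphi-4\cos^3\varphi .
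\]
In both cases $\tau$ has two triple poles, and $\tau^2=1$ has twelve distinct solutions. So these are signed covers. The first has two arcs, both mixed, and $\tau$ has a critical point on each. The second has a positive arc around $\varphi=0$, a negative arc around $\varphi=\pi$, and two mixed arcs. This gives $(0,0)$ and $(1,1)$.

Next let $B=\PP^1$ with coordinate $w$, and consider the surface
\begin{equation}\label{eq:block}
y^2\,=\,x^3+b(w)\,x^2+c(w)\,x+\epsilon,\qquad b=w^2-\beta,\qquad c=\prod_{i=1}^4(1-\delta_iw).
\end{equation}
Here $\beta\in\{1,3\}$, and the $\delta_i$ are small, distinct and nonzero. Either all four are positive, or two are positive and two are complex conjugate. The number $\epsilon>0$ is much smaller still. A node is positive if the double root of the cubic is larger than the simple root.

For $\epsilon=0$ we have $-\Delta=c^2(b^2-4c)$. The factor $b^2-4c$ has four simple zeros, close to the solutions of $b=\pm2$. Those near $w=\pm\sqrt{\beta+2}$ are negative nodes, since the cubic is close to $x(x+1)^2$. For $\beta=1$ the other two are not real. For $\beta=3$ they are near $w=\pm1$, where the cubic is close to $x(x-1)^2$, and they bound a positive arc.

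The real zeros of $c$ lie on the interval that joins the two negative nodes through $w=\infty$. On that interval $b^2-4c>0$. Near a zero of $c$, the equation $\Delta=0$ reads $c^2=4b\epsilon$ to leading order. So each double zero of $\Delta$ splits into two simple zeros. At a real zero of $c$ we have $b>0$, and the cubic is close to $x^2(x+b)$. We get a short gap with positive ends. Four or two such gaps cut our interval into two mixed arcs and three or one positive arcs. Together with the choice of $\beta$, this gives $(0,j)$ for $j=1,2,3,4$. Reversing all signs gives $(j,0)$.
\end{proof}

The following statement is contained in the classification of Bihan and Mangolte \cite{BM}, except for extendability. We derive it from our surgery.

\begin{proposition}\label{prop:genus0}
Every pair $(p,q)$ that satisfies {\rm (a), (b), (c)} for $g=0$ is realized by an extendable signed cover of type $(0,k)$. This includes all pairs $(p,1)$ with $1\leq p\leq 5k$.
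\end{proposition}

\begin{proof}
We join $k$ blocks in a chain. Each of the $k-1$ junctions uses one mixed arc from each of two neighboring blocks. There are four ways to make a junction:
\begin{itemize}
\item Apply case (1) of Lemma~\ref{lem:surgery} at two points of these arcs that are close to the positive ends and have the same value of $J$. This creates one positive arc and one negative arc.
\item Apply case (1) at the two positive nodes. They disappear, and we get one negative arc.
\item Apply case (1) at the two negative nodes. We get one positive arc.
\item Apply case (2) at the two positive nodes. Both arcs stay mixed.
\end{itemize}
In all cases $\kappa$ has the same value at the two points, so it extends over the annulus. The result is an extendable signed cover of type $(0,k)$ with $r=1$ and $t=0$. Thus $p=a+1$ and $q=h+1$. The junctions can contribute any two numbers between $0$ and $k-1$ to $a$ and $h$, independently.

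It therefore suffices to find $k$ blocks with a total of $\alpha=\max(p-k,0)$ negative arcs and $\alpha'=\max(q-k,0)$ positive arcs. By Lemma~\ref{lem:blocks}, this is possible if $\lceil\alpha/4\rceil+\lceil\alpha'/4\rceil\leq k$. Since $p,q\leq 5k$, that inequality holds when $\alpha$ or $\alpha'$ is zero. This covers the pairs $(p,1)$.

Suppose that the inequality fails. Then $\alpha,\alpha'>0$, and (c) gives $\alpha+\alpha'\leq4k$. Write $\alpha=4i+\mu$ and $\alpha'=4i'+\mu'$ with $1\leq\mu,\mu'\leq4$. Our assumption says that $i+i'\geq k-1$. Hence $i+i'=k-1$ and $\mu+\mu'\leq4$. We find
\[
p+q\,=\,6k-4+\mu+\mu'\qquad\hbox{and}\qquad p-q\,\equiv\,4k+4+\mu-\mu'\pmod 8 .
\]
The congruences in (c) rule out $\mu+\mu'=4$ and $\mu+\mu'=3$. So $\mu=\mu'=1$, and we take $i$ blocks $(4,0)$, then $i'$ blocks $(0,4)$, and one block $(1,1)$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
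The conditions are necessary by Corollary~\ref{cor:necessary}. Suppose that $(p,q)$ satisfies them. After reversing $\kappa$ if needed, we may assume $p\geq q$.

First let $p-q\leq5k-1$, and put $m=\min(2g,q-1)$. If $m=2g$ then $(p-m,q-m)$ satisfies (a), (b), (c) for genus zero. If $m=q-1$ then this pair equals $(p-q+1,1)$. In both cases it is realized by Proposition~\ref{prop:genus0}, and Lemma~\ref{lem:handles} yields $(p,q)$ in genus $g$.

Now let $p-q=5k-1+j$ with $j\geq1$. Conditions (a) and (b) give
\[
j\leq\min(k+1,g)\qquad\hbox{and}\qquad 1\leq q\leq 2g+1-j .
\]
Take a planar tree with $k+1$ leaves and $k-1$ trivalent vertices, and attach a small loop at each leaf. This is a planar trivalent map with $2k$ vertices. It has $k+1$ faces of degree one and one outer face. Put $\ell=\min(j,q-1)$. View the map as a ribbon graph, and give a half twist to $j-\ell$ of the loops. Each twist merges a face of degree one with the outer face. In the resulting map we open the outer face and $\ell$ faces of degree one, and we make them all negative.

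There remain $k+1-j$ unopened faces, each of degree one. Proposition~\ref{prop:open} gives a surface of type $(j,k)$ with
\[
a=6k-(k+1-j)=5k-1+j,\qquad h=t=0,\qquad r=\ell+1 .
\]
It is extendable because it has a negative arc. It realizes $(p-m,q-m)$ for $m=q-1-\ell$. If $\ell=j$ then $0\leq m\leq2(g-j)$, and otherwise $m=0$. So Lemma~\ref{lem:handles} yields $(p,q)$ in genus $g$.

Finally, the pair $(5k+2g,\,2g+1)$ satisfies all three conditions, and so does its transpose. Hence both bounds in (a) are attained.
\end{proof}

\begin{example}[$g=k=1$]
Over an elliptic base curve, the pairs $(p,q)$ with $p\geq q$ are
\[
(1,1),\ldots,(6,1),\qquad (2,2),\ldots,(7,2),\qquad (3,3),\ldots,(7,3),\qquad (4,4).
\]
All but two arise from rational elliptic surfaces by Lemma~\ref{lem:handles}. The exceptions are $(6,1)$ and $(7,2)$. They come from the dumbbell graph, embedded in the projective plane and in the sphere respectively.
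\end{example}

\begin{remark}
Theorem~\ref{thm:main} settles the question of Betti numbers for surfaces with a real section. For $g>0$ it does not say how the handles are distributed among the components. Theorem~\ref{thm:graphs} answers that finer question in one extreme case only. It shows that a general answer must include a description of the face degrees of planar trivalent maps. We have not treated fibrations without a real section.
\end{remark}

\end{document}
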